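\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sq}{\square}
\newcommand{\n}{\nabla}
\newcommand{\Op}{{\cal O}}
\newcommand{\R}{{\cal R}}
\newcommand{\K}{{\cal K}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact Summation of the IR Divergences of General Effective
Actions in 2D Gravity Theories}\\
\vspace{5ex}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{7ex}
\begin{abstract}
The infrared divergences of the scalar effective action in 2D are summed to
all orders of Covariant Perturbation Theory. The series conjectured by Hofmann
and Kummer gives the term linear in $\ln m^2$ correctly, but it is not the
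whole divergence: it belongs inside a logarithm. On any complete surface with
an infrared problem, the determinant divided by one potential-independent
factor has a finite massless limit. This holds under a decay condition which is
optimal for non-negative potentials. Bounded dilaton couplings cause no
divergence. For spherically reduced gravity on the Euclidean Schwarzschild
background the renormalised series converges up to exactly three times the
physical coupling, and its sum is determined to within $0.041$.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

Two-dimensional dilaton gravity is a standard testing ground for quantum
fields near black holes \cite{gkv}. Spherically Reduced Gravity (SRG), for
instance, turns the s-wave of a four-dimensional scalar into a
two-dimensional field with operator $\Op=\sq+E$, the endomorphism $E$ being
built from the dilaton. The one-loop effects are encoded in the determinant of
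$\Op$.

The systematic tool for massless determinants is the Covariant Perturbation
Theory (CPTH) of Barvinsky and Vilkovisky \cite{bv}. In two dimensions it is
infrared (IR) finite for $E=0$ \cite{bgvz}, but not in general. Gusev and
Zelnikov \cite{gz} expanded in a dilaton which vanishes at infinity and found
no divergence through the third order. Hofmann and Kummer \cite{hk1,hk}
expanded in $E$ and found divergences. In \cite{hk} they computed these with a
mass regulator up to the third order, assuming there that the curvature does
not contribute. They conjectured that the complete divergence is, in Euclidean
signature,
\be
W_{IR}=\frac12\,\Lambda\,\Sigma_0,\qquad
\Lambda=\frac{1}{4\pi}\ln\frac{\mu^2}{m^2},\qquad
\Sigma_0=\int\Big(E-E\frac1\sq E+E\frac1\sq E\frac1\sq E-\dots\Big),
\label{conj}
\ee
and proposed to cancel it by a constant external field. The same series occurs
in the late-time heat kernel of Barvinsky and Mukhanov \cite{bm}, whose
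analysis requires more than two dimensions. The IR problem is still quoted as
an obstacle to the use of CPTH for 2D black holes \cite{wx}.

More is known in spectral theory. On the plane, the splitting of a
divergent rank-one term from the Green function goes back to Simon
\cite{si76} and underlies the threshold expansions of \cite{bgd}.
Christiansen and Datchev \cite{cd} have obtained complete low-energy
expansions for compactly supported perturbations of the plane. Small-mass
asymptotics of relative determinants are known for planar obstacles \cite{hz}
and for exactly cylindrical ends \cite{mm}. Closest to our setting is the work
of Carron \cite{ca}, who treats compact obstacles in general complete manifolds
and relates the low-energy behaviour to the Green function. We claim no priority
for the rank-one mechanism, or for the leading growth of the determinant under
compactly supported perturbations. However, the endomorphism of SRG has a
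long-range tail and lives on a curved end, so it is covered by none of these
results.

In the present paper we remove both restrictions. We prove that the
determinant factorises on an arbitrary complete surface, with an explicit finite
part, an error bound and an optimal decay condition on $E$. We decide the
conjecture (\ref{conj}), and we show that bounded dilatons are IR finite
non-perturbatively, which reconciles \cite{gz} with \cite{hk}. Finally we
determine the radius of convergence of the renormalised series and evaluate it
for the Schwarzschild black hole.

Section 2 defines the effective action. In Section 3 the divergent mode is
separated from the Green function. Section 4 contains the summation and
the comparison with (\ref{conj}). Section 5 deals with renormalisation,
convergence and SRG. The Conclusions summarise the results and their limits.

The longer proofs are collected in the Appendices: the basic estimates in
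Appendix A, surfaces with one end in Appendix B, non-negative operators in
Appendix C and the black hole in Appendix D.

\section{Effective Action in CPTH}

We work on a smooth, connected, complete, non-compact Riemannian surface $L$.
Integrals are taken with the Riemannian measure. The symbols $\ip{\cdot}{\cdot}$
and $\|\cdot\|$ refer to $L^2(L)$, and $H^1$ is the usual Sobolev space. We
write
\be
\Op=\sq+E,\qquad \sq=-\n^2\ge0,
\ee
with $E$ smooth, real and bounded. For a scalar coupled to a dilaton $\phi$,
\be
E=\sq\phi+(\n\phi)^2=\frac{\n^2h}{h},\qquad h=e^{-\phi}.\label{dil}
\ee
The regulator is $z=m^2$, with $0<z\le1$ in units of a fixed reference mass,
and $G_z=(\sq+z)^{-1}$. Constants $C$ do not depend on $z$. ``Locally'' means
uniformly on compact sets.

We study the $E$-dependent part of the effective action,
$W=\frac12\ln[\det(\Op+z)/\det(\sq+z)]$. Its term of order $n\ge2$ in $E$ is
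\be
W_n=\frac{(-1)^{n-1}}{2n}\tr(G_zE)^n.\label{Wn}
\ee
The metric is not expanded, so each $W_n$ contains all orders of CPTH in the
scalar curvature. Only the first order has a UV divergence. For any kernel $X$
with the short-distance singularity of $G_z$ we remove it by
\be
X^{\ren}(x)=\lim_{y\to x}\Big[X(x,y)
+\frac1{2\pi}\ln\Big(\tfrac12e^{\gamma}\tilde\mu\,d(x,y)\Big)\Big],
\label{ren}
\ee
where $d$ is the geodesic distance, $\gamma$ is Euler's constant and
$\tilde\mu$ is the UV scale. On the plane
$G_z^{\ren}=\frac1{4\pi}\ln(\tilde\mu^2/m^2)$. With $w=|E|^{1/2}$ and
$J=\operatorname{sgn}E$ we set
\be
\Det(1+XE):=e^{\int EX^{\ren}}\,{\det}_2(1+JwXw),\qquad
Z(z):=e^{2W}=\Det(1+G_zE).\label{Det}
\ee
Here ${\det}_2(1+B)=\prod_k(1+\beta_k)e^{-\beta_k}$, the product running over the
eigenvalues of the Hilbert--Schmidt operator $B$. Expanding (\ref{Det})
reproduces (\ref{Wn}).

We use the following standard facts (\cite{siTI}, Chapter 9). The function
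${\det}_2(1+B)$ is entire in $B$, is Lipschitz on bounded sets in the
Hilbert--Schmidt norm, and vanishes exactly when $1+B$ is not invertible. For
invertible $1+B$ and $T$ of trace class,
\be
e^{\tr T}{\det}_2(1+B+T)={\det}_2(1+B)\,\det\big(1+(1+B)^{-1}T\big).
\label{mult}
\ee

To ensure that the massive theory exists we always assume
\be
\int|E(x)|\,\Big(1+|G_1^{\ren}(x)|+\|G_1(x,\cdot)\|^2\Big)<\infty.
\label{H1}
\ee
Then $wG_z$ is Hilbert--Schmidt and $Z(z)$ is defined for every $z>0$. If $L$
has bounded geometry, (\ref{H1}) just says that $E$ is integrable.

\section{Divergences}

\subsection{Separation of the Zero Mode}

Fix a smooth, compactly supported $\eta\ge0$ with $\int\eta=1$, and define
\be
\ell=\frac1\kappa=\ip{\eta}{G_z\eta},\qquad
u_z=\kappa\,G_z\eta,\qquad
G_z=\Gamma_z+\ell\,u_z\otimes u_z.\label{split}
\ee
Thus $\ell$ is the variance of the average $\ip\eta S$ of the free field $S$,
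and $\Gamma_z$ is the propagator with this average held at zero. Fixing an
average in this way is a familiar device, see e.g.\ \cite{pt}. If $\ell$ stays
bounded, $G_z$ has a finite massless limit. We therefore assume from now on that
$L$ is \emph{parabolic}, i.e.\ $\ell\to\infty$ as $z\to0$. This is the only
general assumption on the geometry at infinity.

Let $Q_z[v]=\|\n v\|^2+z\|v\|^2$. The associated bilinear form satisfies
$Q_z(u_z,v)=\kappa\ip\eta v$. Hence $u_z$ minimises $Q_z$ subject to
$\ip\eta v=1$, the minimum is $\kappa$, and
\be
\ip{j}{\Gamma_zj}=\sup\big\{2\ip jv-Q_z[v]\;:\;v\in H^1,\ \ip\eta v=0\big\}.
\label{var}
\ee
Differentiating (\ref{split}) with $\partial_zG_z=-G_z^2$ gives
\be
\partial_z\Gamma_z=-\Gamma_z^2,\qquad \partial_zu_z=-\Gamma_zu_z,\qquad
\partial_z\kappa=\|u_z\|^2.\label{flow}
\ee
The following estimate, proved in Appendix A, replaces all explicit knowledge of
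the Green function.

\begin{lemma}
Locally in $x$, $u_z(x)\to1$ as $z\to0$, and
$\|\Gamma_z(x,\cdot)\|\le C\|u_z\|$.
\end{lemma}

Together with the last equation of (\ref{flow}) it implies
\be
\R_z(x):=\int_0^z\|\Gamma_s(x,\cdot)\|^2ds\le C\kappa(z)\qquad\text{locally}.
\label{Rz}
\ee
So $\Gamma_z$ has a massless limit $\Gamma$. The difference
$\Gamma-\Gamma_z=\int_0^z\Gamma_s^2ds$ is a positive continuous kernel with
diagonal $\R_z$. The Cauchy--Schwarz inequality applied to
$1-u_z=\int_0^z\Gamma_su_s\,ds$ gives
\be
|u_z(x)-1|^2\le\kappa\,\R_z(x).\label{u1}
\ee
The whole divergence of $G_z$ is therefore carried by the number $\ell$.

We note three consequences. First, $u_z-1$ and $\n u_z$ are locally
$O(\kappa)$. For the gradient, use the elliptic estimate for
$(\sq+z)(u_z-1)=\kappa\eta-z$ and the bound
$\kappa\ge z\|u_z\|^2\ge z/\|\eta\|^2$. Second, if $L$ has infinite area, then
$\|u_z\|\to\infty$ and so $z=o(\kappa)$. Third, another choice $\hat\eta$ gives
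\be
\hat\ell=\ell\,\ip{\hat\eta}{u_z}^2+\ip{\hat\eta}{\Gamma_z\hat\eta}=\ell+O(1).
\label{etaind}
\ee

\subsection{Decay Condition}

With $\R:=\R_1$, the condition we impose on the endomorphism is
\be
\int|E|\,\R<\infty.\label{H2}
\ee
It holds for every compactly supported $E$. Appendix A shows that
\be
\R\le C\ln(2+|x|)\ \text{ on the plane},\qquad
\R\le C\,(1+d(x,x_0))\ \text{ for bounded geometry},\label{Rbound}
\ee
where $x_0$ is a fixed point. For bounded geometry a finite first moment of
$|E|$ is thus sufficient.

\section{IR Regularisation}

\subsection{All Orders of CPTH and Summation}

Define
\be
D_z=\Det(1+\Gamma_zE),\qquad
A_z=\Det\big(1+(\Gamma_z+u_z\otimes u_z)E\big)-D_z,
\ee
and let $D$, $A$ be the same expressions with $\Gamma$ and $1$ in place of
$\Gamma_z$ and $u_z$.

\begin{theorem}\label{T1}
If (\ref{H2}) holds, then $Z=D_z+\ell A_z$, with $D_z\to D$ and $A_z\to A$.
More precisely,
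\be
\Big|\frac{Z(z)}{\ell}-A\Big|\le C\,\varepsilon(z),\qquad
\varepsilon(z):=\kappa+\int|E|\,\R_z\;\longrightarrow\;0.\label{main}
\ee
For compactly supported $E$ one has $\varepsilon=O(1/\ell)$. The limit $A$ does
not depend on $\eta$. Under $E\to\lambda E$ it is an entire function of
$\lambda$, and (\ref{main}) is uniform for bounded complex $\lambda$.

Conversely, if $E\ge0$ violates (\ref{H2}), then $Z/\ell\to\infty$.
\end{theorem}

\begin{proof}
The term $\ell\,u_z\otimes u_z$ in (\ref{split}) has rank one. If $D_z\ne0$,
equation (\ref{mult}) gives
\be
Z=D_z\,(1+\ell\,\Sigma_z),\qquad
\Sigma_z=\ip{wu_z}{(1+Jw\Gamma_zw)^{-1}Jwu_z}.\label{fact}
\ee
The same computation with $\ell$ replaced by $1$ gives $A_z=D_z\Sigma_z$. Hence
$Z=D_z+\ell A_z$. By continuity in $\lambda$ this also holds if $D_z=0$.

The operator $w(\Gamma-\Gamma_z)w$ is positive with trace $\int|E|\R_z$. This
number bounds its Hilbert--Schmidt norm, as well as the change of
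$\int E\,\Gamma_z^{\ren}$. By (\ref{u1}),
$\|w(u_z-1)\|\le\frac12\varepsilon$. The Lipschitz property of ${\det}_2$ now
yields $|D_z-D|+|A_z-A|\le C\varepsilon$, and (\ref{main}) follows. Dominated
convergence gives $\varepsilon\to0$, and (\ref{Rz}) gives the rate for compact
support. Independence of $\eta$ follows from (\ref{etaind}).

For the converse put $B=w\Gamma_1w\ge0$ and $T_z=w(\Gamma_z-\Gamma_1)w\ge0$. By
(\ref{mult}),
\be
\frac{D_z}{D_1}=\det\big(1+(1+B)^{-1}T_z\big)\ge1+\frac{\tr T_z}{1+\|B\|},
\ee
and $\tr T_z=\int E(\R-\R_z)\to\infty$ by monotone convergence. Since
$Z/\ell=D_z(\kappa+\Sigma_z)$, it remains to bound $\kappa+\Sigma_z$ from below.
This is done in Appendix C.1.
\end{proof}

If $A>0$, the effective action is therefore
\be
W=\tfrac12\ln\ell+\tfrac12\ln A+O(\varepsilon).\label{Wmain}
\ee
The single orders behave very differently. The proof shows that
$wG_zw/\ell\to w\otimes w$ in the Hilbert--Schmidt norm, so
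\be
W_n=\frac{(-1)^{n-1}}{2n}\,\ell^{\,n}\Big[\Big(\int E\Big)^n+o(1)\Big].
\label{lead}
\ee
The divergence grows with the order, while the sum diverges more weakly than
the first term, and with a coefficient that does not depend on $E$.

\subsection{The Conjectured Series}

To compare with (\ref{conj}) we need the term of $Z$ next to the leading one.

\begin{theorem}\label{T2}
Let $L$ have infinite area and be conformal to a closed surface with one point
removed. Let $E$ have compact support.

(a) The limit $\sq^{-1}:=\lim(G_z-\ell)$ exists locally and is a Green function
of $\sq$. Moreover $Z=\Det(1+(\sq^{-1}+\ell)E)+o(1)$. If
$\Det(1+\sq^{-1}E)\neq0$, this reads
\be
Z=\Det(1+\sq^{-1}E)\,\big[1+\ell\,\Sigma_0\big]+o(1),\label{two}
\ee
where $\Sigma_0=\ip{w}{(1+Jw\sq^{-1}w)^{-1}Jw}$ is the sum of the series in
(\ref{conj}).

(b) If $L$ is isometric to the plane outside a compact set, we may use
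$\Lambda$ in place of $\ell$, so that $\sq^{-1}=\lim(G_z-\Lambda)$. Then at each
order in $E$
\be
W=\tfrac12\ln\Det(1+\sq^{-1}E)+\tfrac12\ln(1+\Lambda\Sigma_0)+o(1).
\label{log}
\ee
\end{theorem}

The proof is in Appendix B. Part (a) needs no asymptotic form of the metric.
Part (b) is the asymptotically flat setting of CPTH, where the required
expansion of $G_z$ is also contained in \cite{cd}.

Expanding the last logarithm in (\ref{log}), the complete divergence is
\be
W_{IR}=\frac12\Lambda\Sigma_0-\frac14\Lambda^2\Sigma_0^2
+\frac16\Lambda^3\Sigma_0^3-\dots\label{true}
\ee
The first term is (\ref{conj}). So the conjectured series is the coefficient of
the single logarithm at all orders. The metric enters (\ref{true}) only through
$\sq^{-1}$ and the measure, which also confirms the assumption of \cite{hk}
about the curvature terms.

As a formula for the total divergence, however, (\ref{conj}) is false. At the
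second order it misses $-\frac14\Lambda^2(\int E)^2$. This term comes from the
bottom of the spectrum of $\sq$ and is lost if $m\to0$ is taken at fixed
eigenvalue. One cannot rescue the conjecture by requiring $\int E=0$. In that
case it is correct through the third order, but at the fourth order it misses
\be
-\frac14\Lambda^2\Big(\int E\frac1\sq E\Big)^2.
\ee
This is non-zero for every $E\not\equiv0$, because
$\int E\sq^{-1}E=\ip{E}{\Gamma E}>0$ by (\ref{var}).

\subsection{Dilaton Couplings}

It remains to understand the case $A=0$, in which (\ref{Wmain}) does not apply.

\begin{theorem}\label{T3}
Let $\Op\ge0$ and let (\ref{H2}) hold.

(a) $D>0$ and $A\ge0$. If $E\ge0$ and $E\not\equiv0$, then $A>0$.

(b) If $E$ has the form (\ref{dil}) with bounded $\phi$, then $A=0$ and $W$
stays bounded as $z\to0$. Suppose in addition that $L$ has infinite area, that
the complement of a compact set is a disjoint union of open sets
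$L_1,\dots,L_N$, and that $\phi\to\phi_i$ at infinity in $L_i$. Then
\be
W=\tfrac12\ln D-\ln\ip{\eta}{e^{-\phi}}
+\tfrac12\ln\sum_{i=1}^Np_i\,e^{-2\phi_i}+o(1).\label{Wdil}
\ee
The weights $p_i=\ell\int_{L_i}(|\n u_z|^2+zu_z^2)$ do not depend on $\phi$, and
$\sum_ip_i\to1$.

(c) If $E$ has compact support and $A=0$, then $E$ has the form (\ref{dil})
with bounded $\phi$.
\end{theorem}

The proof is in Appendix C. The alternative in (c) is the one between critical
and subcritical operators \cite{pt}. Equation (\ref{Wdil}) extends to surfaces
the behaviour known for the exceptional case on the line under a first moment
condition \cite{kl}.

If all $\phi_i$ agree, $W$ has a finite massless limit. This is the
non-perturbative version of the third-order finding of \cite{gz}. It does not
contradict \cite{hk}: along the family $\lambda\phi$ the coefficient $A$
vanishes identically, while along $\lambda E$ it does not. The dilaton
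$\phi=-\ln r$ of SRG is unbounded, and there $A>0$ by (a).

\section{Renormalisation}

\subsection{Factorisation}

In \cite{hk} the divergence is cancelled by a constant field $\chi_0$ with
$\chi_0^2=\Lambda$. The role of this field is explained by the identity
\be
(1+\Lambda\Sigma_0)^{-1/2}=\int\frac{d\chi}{\sqrt{2\pi\Lambda}}\;
e^{-\chi^2/2\Lambda}\;e^{-\chi^2\Sigma_0/2},\qquad 1+\Lambda\Sigma_0>0.
\ee
The divergence is produced by a \emph{fluctuating} constant field of variance
$\Lambda$. A fixed field accounts only for the first cumulant. For
$\Sigma_0>0$, subtracting $\frac12\Lambda\Sigma_0$ from (\ref{log}) would turn a
divergence $\ln\ln m^{-1}$ into a stronger one, $\ln m^{-1}$.

For $A>0$ the correct prescription follows from (\ref{Wmain}):
\be
W_{\ren}:=\lim_{z\to0}\big(W-\tfrac12\ln\ell\big)=\tfrac12\ln A.\label{Wren}
\ee
Under the hypotheses of Theorem \ref{T2}, $A=\Det(1+\sq^{-1}E)\,\Sigma_0$. The
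two factors depend on the additive constant in $\sq^{-1}$, but their product does
not. No IR scale $\mu$ survives in (\ref{Wren}).

The subtraction does not depend on $E$. On a surface of infinite area it is
also insensitive to compactly supported changes of the metric. Indeed, the part
of $Q_z[u_z]$ which comes from a compact set is $O(\kappa^2+z)=o(\kappa)$. Using
the minimiser for each metric as a trial function for the other, we see that the
ratio of the two values of $\ell$ tends to $1$. So the divergent factor is a
normalisation of the path integral.

Accordingly, for $\Op\ge0$ and $A>0$ the propagator $(\Op+z)^{-1}$ increases to
a finite limit without any subtraction (Appendix C.2). Local expectation values
obtained from it by point splitting contain no adjustable IR constant.

\subsection{Convergence of the Renormalised Series}

Let $E\ge0$, $E\not\equiv0$. At finite mass the series $\sum_n\lambda^nW_n$ has
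radius of convergence $\|wG_zw\|^{-1}\le\kappa/\int Eu_z^2$, which tends to
zero. The renormalised series behaves better. Let $P$ be the orthogonal
projector onto $w^\perp$, and put
\be
\K=Pw\Gamma wP,\qquad c=\int E\,\Gamma^{\ren}-\frac{\ip E{\Gamma E}}{\int E}.
\ee

\begin{theorem}\label{T4}
Let $E\ge0$, $E\not\equiv0$ satisfy (\ref{H2}). Then
\be
A[\lambda E]=\Big(\lambda\int E\Big)\,e^{\lambda c}\,{\det}_2(1+\lambda\K).
\label{AK}
\ee
Consequently
\be
W_{\ren}[\lambda E]=\frac12\ln\Big(\lambda\int E\Big)+\frac{\lambda c}2
+\sum_{n\ge2}\frac{(-1)^{n-1}}{2n}\lambda^n\tr\K^n,\label{series}
\ee
and the radius of convergence of the series is exactly
\be
\lambda_1=\inf_{v\in C_c^\infty}\;
\frac{\|\n v\|^2}{\min_{t\in\mathbb R}\int E\,(v-t)^2}>0.
\ee
\end{theorem}

\begin{proof}
Put $B=w\Gamma w$ and $\hat w=w/\|w\|$. By (\ref{fact}),
$A=D\,\lambda\|w\|^2\ip{\hat w}{(1+\lambda B)^{-1}\hat w}$. Cramer's rule gives
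\be
{\det}_2(1+\lambda B)\,\ip{\hat w}{(1+\lambda B)^{-1}\hat w}
=e^{-\lambda\ip{\hat w}{B\hat w}}\,{\det}_2(1+\lambda PBP),
\ee
first for $B$ of finite rank and then by approximation. This is (\ref{AK}). The
zero of ${\det}_2(1+\lambda\K)$ nearest to the origin is $-1/\|\K\|$. From
(\ref{var}),
\be
\ip j{\K j}=\sup_{v\in C_c^\infty}\big\{2\ip j{Pwv}-\|\n v\|^2\big\}.
\label{Kvar}
\ee
The constraint $\ip\eta v=0$ could be dropped here, because it is restored by
subtracting a multiple of $u_z$, and $\n u_z\to0$, $Pwu_z\to0$ in $L^2$. Since
$\|Pwv\|^2=\min_t\int E(v-t)^2$, we obtain $\|\K\|=1/\lambda_1$.
\end{proof}

By (\ref{Kvar}), the non-zero eigenvalues of $\K$ are the inverses of the
non-zero eigenvalues of the problem $\sq v=\lambda Ev$ for functions of finite
energy.

\subsection{Spherically Reduced Gravity}

The Hartle--Hawking state of SRG lives on the smooth surface
\be
ds^2=f\,dt^2+\frac{dr^2}f,\qquad f=1-\frac{2M}r,\qquad t\sim t+8\pi M,\qquad
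E=\frac{2M}{r^3}.
\ee
The geometry is bounded, $\int E=2\pi$, and $E$ has a finite first moment. So
(\ref{H1}) and (\ref{H2}) hold. The second moment diverges, which is why a
theorem for long-range $E$ is needed.

\begin{theorem}\label{T5}
For SRG, $\ell=(8\pi Mm)^{-1}(1+o(1))$ and $\lambda_1=3$. At the physical
coupling $\lambda=1$ the series (\ref{series}) therefore converges
geometrically, and
\be
W=\frac12\ln\frac{\tilde\mu}m+\frac\gamma2-\frac38-\delta+o(1),\qquad
0<\delta<\frac{\zeta(3)}{30}<0.041,\label{WSRG}
\ee
where $\delta$ is a pure number.
\end{theorem}

The proof is in Appendix D. By (\ref{lead}) the single orders diverge like
$(4Mm)^{-n}$ on this background, yet their sum is the logarithm in (\ref{WSRG}).

A heuristic criterion in \cite{hk} suggested a breakdown of the series near the
horizon. It was based on $\sq^{-1}E=\frac12\ln f$. On the smooth surface this
function solves $\sq v=E-2\pi\delta_{\rm hor}$, so its singularity is due to a
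point source at the horizon. Theorem \ref{T5} shows that the renormalised series
has no such difficulty.

The Boulware state corresponds to non-periodic $t$. Then $E$ is not integrable
and one considers the action per unit time. Appendix D.3 shows that its sum over
all orders has a finite massless limit, so that no IR counterterm is needed in
that state.

\section{Conclusions}

The IR divergences of CPTH in two dimensions come from a single mode of the
field. Once this mode is treated exactly, the determinant becomes
$D_z+\ell A_z$, and both coefficients have massless limits. This holds on every
complete parabolic surface under the decay condition (\ref{H2}), which for
$E\ge0$ cannot be weakened.

The series of Hofmann and Kummer is correct to all orders as the coefficient of
the single logarithm. It describes the divergence of the determinant rather than
that of the action. Their idea of a renormalisation by factorisation survives
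in a stronger form, since the factor to be removed does not depend on the
endomorphism and leaves no free constant. For bounded dilatons nothing has to be
removed. For the Schwarzschild black hole the renormalised series converges,
with the horizon included.

Our results are Euclidean and use the mass regulator. They concern the
$E$-dependent part of the action of a single scalar field without gauge
curvature. We have not recomputed the Hawking flux, but we find no IR parameter
which could be adjusted to it. The flux, including its grey-body factor, and the
regularity of the Hartle--Hawking stress tensor at the horizon were obtained by
canonical quantisation in \cite{bal}. For non-negative endomorphisms violating
(\ref{H2}) the divergence is stronger than $\frac12\ln\ell$, and its general
form remains open.

\begin{appendix}

\section{Estimates for the Subtracted Green Function}

Below, $\Omega$ is a smooth, connected, relatively compact domain containing the
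support of $\eta$. Besides interior elliptic estimates we use two tools. The
first is the Poincar\'e inequality
\be
\|v-\ip\eta v\|_{L^2(\Omega)}\le C\|\n v\|.\label{Poi}
\ee
The second is the maximum principle. Suppose that $(\sq+z)v\le0$ outside
$\Omega$, that $v\le0$ on $\partial\Omega$, and that the positive part $v_+$ is
in $H^1$ outside $\Omega$. Then $v\le0$ outside $\Omega$. To see this, test the
inequality with $v_+$, which is allowed since $L$ is complete.

\subsection{Proof of the Lemma}

We have $\|\n u_z\|^2\le\kappa\to0$ and $\ip\eta{u_z}=1$, so (\ref{Poi}) gives
$u_z\to1$ in $L^2(\Omega)$ for every $\Omega$. Since
$\sq u_z=\kappa\eta-zu_z$, the convergence is locally uniform. Also $u_z$ is
positive and continuous in $z$. Hence $u_z\ge1/C$ on $\partial\Omega$ for all
$z\in(0,1]$.

For any $j\in L^2$ the function $v=\Gamma_zj$ satisfies
\be
(\sq+z)v=j-\ip{u_z}j\,\eta,\qquad \ip\eta v=0,\qquad Q_z[v]=\ip jv.
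\label{veq}
\ee
First let $\|j\|\le1$, with support in a fixed compact set $Y\subset\Omega$. By
(\ref{Poi}), $\|\n v\|^2\le\ip jv\le C\|\n v\|$. So $v$ is bounded in $L^2$ on
compact sets, and by the elliptic estimate $|v|\le C$ on $\partial\Omega$. The
maximum principle gives
\be
|\Gamma_zj|\le C\,u_z\qquad\text{outside }\Omega.\label{dom}
\ee
As $\|u_z\|\ge1/\|\eta\|$, it follows that $\|\Gamma_zj\|\le C\|u_z\|$.

Taking adjoints, $\|\Gamma_zj\|_{L^2(Y)}\le C\|u_z\|\,\|j\|$ for \emph{all}
$j\in L^2$. The right-hand side of the first equation in (\ref{veq}) obeys the
same bound. The elliptic estimate and the local embedding $H^2\subset C^0$ then
give $|(\Gamma_zj)(x)|\le C\|u_z\|\,\|j\|$ on compact subsets of the interior of
$Y$. This proves the Lemma.

\subsection{Growth of $\R$}

By (\ref{var}), $\Gamma_z$ is the resolvent of the operator $\sq_\eta$ on
$\eta^\perp$ defined by the form $\|\n v\|^2$. Explicitly
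$\sq_\eta v=\sq v-\eta\,\ip{\n\eta}{\n v}/\|\eta\|^2$, so that
$\|\sq v\|\le\|\sq_\eta v\|+C\|\n v\|$. Letting $z\to0$ in
$\Gamma_z-\Gamma_1=(1-z)[(\sq_\eta+z)(\sq_\eta+1)]^{-1}$ gives
\be
\R(x)=\sup_{\ip\eta v=0}\frac{v(x)^2}{\|\n v\|^2+\|\sq_\eta v\|^2}
\le C\sup_{\ip\eta v=0}\frac{v(x)^2}{\|\n v\|^2+\|\sq v\|^2}.
\ee
On the plane the last supremum is at most a constant times
$\int d^2p\,|e^{ipx}-\int\eta(y)e^{ipy}d^2y|^2/(p^2+p^4)$, which is
$O(\ln(2+|x|))$.

For bounded geometry, the oscillation of $v$ on a ball of small fixed radius is
bounded by the $L^2$ norms of $\n v$ and $\sq v$ on the doubled ball. The
function $v$ has a zero in $\Omega$. Cover a minimal geodesic from this zero to
$x$ by $O(1+d(x,x_0))$ such balls with bounded overlap. Summing the oscillations
with the Cauchy--Schwarz inequality proves (\ref{Rbound}).

\section{Surfaces with One End}

\subsection{General Metric}

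Let $x$ range over a compact subset of $\Omega$. All estimates below are uniform
in $x$. As in (\ref{dom}), $|\Gamma_z(x,\cdot)|\le Cu_z$ outside $\Omega$. Hence
$\Gamma(x,\cdot)$ is bounded and harmonic near the puncture. It extends across
the puncture, with some value $b(x)$ there.

Given $\epsilon>0$, choose a small circle around the puncture on which
$|\Gamma(x,\cdot)-b(x)|\le\epsilon$. For small $z$ we then have
\be
|\Gamma_z(x,\cdot)-b(x)u_z|\le2\epsilon\,u_z
\ee
on this circle, and by the maximum principle on the whole end beyond it. The
rest of $L$ is compact and contributes $O(1)$ to the $L^2$ norm, whereas
$\|u_z\|\to\infty$. Therefore $\|\Gamma_z(x,\cdot)-b(x)u_z\|=o(\|u_z\|)$.
Inserting this into (\ref{flow}) and integrating from $0$ to $z$, we find locally
\be
\Gamma_z=\Gamma-\kappa\,b\otimes b+o(\kappa),\qquad
u_z=1-\kappa b+o(\kappa).\label{next}
\ee
It follows that $G_z-\ell\to\sq^{-1}:=\Gamma-b\otimes1-1\otimes b$. This kernel
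is a Green function because $z\ell\to0$.

Put $\hat\Gamma=\Gamma-\kappa\,b\otimes b$ and $\hat u=1-\kappa b$. Then,
exactly,
\be
\sq^{-1}+\ell=\hat\Gamma+\ell\,\hat u\otimes\hat u.
\ee
As in Theorem \ref{T1}, $\Det(1+(\sq^{-1}+\ell)E)=\hat D+\ell\hat A$, where
$\hat D$ and $\hat A$ are built from $\hat\Gamma$ and $\hat u$. By (\ref{next})
and the Lipschitz property they differ from $D_z$ and $A_z$ by $o(\kappa)$. The
two determinants thus differ by $o(1)$. Applying (\ref{mult}) to the constant
kernel $\ell$ gives (\ref{two}).

\subsection{Flat End}

Let $L$ be flat for $r\ge r_0$, and let $x$ range over a compact set in the
interior of the compact core. On the circle $r=r_0$ we have
$G_z(x,\cdot)=\ell+O(1)$, and the same holds in $L^2$ on the core. On the end
expand $G_z(x,\cdot)$ in the Bessel modes $K_n(mr)e^{in\theta}$.

Write the radial part as $c(x)K_0(mr)/2\pi$. Integrating the equation for $G_z$
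over the core gives $c(x)\,mr_0K_1(mr_0)=1+O(z\ell)$, so $c\to1$. The value on
the circle then shows that $\ell=O(|\ln z|)$, and hence $c=1+O(z|\ln z|)$.

The non-radial part is $O(1)$ on the circle. For $n\ge1$ the maximum principle
gives $K_n(mr)/K_n(mr_0)\le K_1(mr)/K_1(mr_0)$. So the squared norm of this part
on the end is $O(|\ln z|)$. Using $\int_0^\infty K_0(s)^2s\,ds=\frac12$ we obtain
\be
-\partial_zG_z(x,y)=\ip{G_z(x,\cdot)}{G_z(y,\cdot)}=\frac1{4\pi z}+O(\ln^2z).
\ee
Thus $G_z=\Lambda+\sq^{-1}+O(z\ln^2z)$ locally, where the additive constant in
$\sq^{-1}$ is now fixed by $\mu$. In (\ref{Wn}) the error is multiplied only by
powers of $\Lambda$ and tends to zero. So at each order $G_z$ may be replaced by
$\sq^{-1}+\Lambda$, and (\ref{mult}) gives (\ref{log}).

\section{Non-Negative Operators}

\subsection{Variational Formula}

Let $\Op\ge0$ and $z>0$. We claim that $D_z>0$ and
\be
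Z=D_z\,\frac{\kappa_E}\kappa,\qquad
\kappa_E:=\min_{\ip\eta v=1}\Big\{Q_z[v]+\int Ev^2\Big\}=\kappa+\Sigma_z.
\label{kE}
\ee
Write $v=u_z+y$ with $y\in H^1\cap\eta^\perp$, so that $Q_z[v]=\kappa+Q_z[y]$.
Give this space the norm $Q_z^{1/2}$, and let $\iota y=wy\in L^2$. By
(\ref{var}), $\iota\iota^*=w\Gamma_zw$. The part of the functional quadratic in
$y$ is represented by $1+\iota^*J\iota$, which is positive definite. The
operators $\iota^*J\iota$ and $J\iota\iota^*$ have the same non-zero
eigenvalues, so $D_z>0$. Completing the square gives the minimum
\be
\kappa+\ip{wu_z}{[1-J\iota(1+\iota^*J\iota)^{-1}\iota^*]Jwu_z}=\kappa+\Sigma_z.
\ee
With (\ref{fact}) this proves (\ref{kE}).

If $E\ge0$ and $E\not\equiv0$, then $\kappa_E$ is bounded away from zero. Indeed,
by (\ref{Poi}) a function with $\ip\eta v=1$ and small $\|\n v\|$ is close to
$1$ in $L^2(\Omega)$, and we may choose $\Omega$ with $\int_\Omega E>0$. This
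completes the proof of Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T3} (a) and (c)}

Under (\ref{H2}) the construction of C.1 also applies at $z=0$. Now $y$ lies in
the completion ${\cal H}$ of $H^1\cap\eta^\perp$ in the norm $\|\n y\|$, $u_z$ is
replaced by $1$, and the functional is $q[v]=\|\n v\|^2+\int Ev^2$. Every
$v\in\mathbb R+{\cal H}$ is a limit of functions $v_n\in C_c^\infty$, in the sense
that $\n v_n\to\n v$ and $wv_n\to wv$ in $L^2$, and $v_n\to v$ in $L^2$ on compact
sets. For the constant function this follows from $u_z\to1$. In particular
$q\ge0$.

On a complete non-compact manifold, $\Op\ge0$ implies that $\Op h=0$ has a smooth
positive solution (\cite{fcs}, Theorem 1). For $\psi\in C_c^\infty$ a partial
integration gives
\be
q[h\psi]=\int h^2|\n\psi|^2.\label{gs}
\ee
By approximation, any $v\in\mathbb R+{\cal H}$ with $q[v]=0$ is a multiple of $h$.
As $\ip\eta h>0$, no such $v\neq0$ lies in ${\cal H}$. So $1+\iota^*J\iota$ is
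positive definite and $D>0$. Moreover
\be
A=D\,\Sigma,\qquad\Sigma=\min_{y\in{\cal H}}q[1+y]=\lim_{z\to0}\kappa_E\ge0.
\ee
Together with the lower bound in C.1 this proves (a).

Let $v_*$ be the minimiser. For $y\in{\cal H}$ we have
$q[tv_*+y]=t^2\Sigma+q[y]$, so $q$ is coercive if $A>0$. For compactly supported
$j\in L^2$, the quantity $\ip j{(\Op+z)^{-1}j}$ then increases as $z\to0$ and is
bounded by $\sup_v\{2\ip jv-q[v]\}<\infty$. This is the statement used in
Section 5.1.

Now let $E$ have compact support and $A=0$. Then $q[v_*]=0$, and we may take
$h=v_*=1-\Gamma(Eh)$. This function is bounded, by (\ref{dom}). Choose $\Omega$
containing the support of $E$, and $\epsilon>0$ with $\epsilon u_z\le h$ on
$\partial\Omega$ for all $z$. Outside $\Omega$ we have
$(\sq+z)(\epsilon u_z-h)=-zh<0$, so $\epsilon u_z\le h$ there. Letting $z\to0$
gives $h\ge\epsilon$. Thus $\phi=-\ln h$ is bounded, which proves (c).

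\subsection{Proof of Theorem \ref{T3} (b)}

Normalise $h=e^{-\phi}$ by $\ip\eta h=1$, and write
${\cal E}(\psi)=|\n\psi|^2+z\psi^2$. By (\ref{gs}) and the density of
$C_c^\infty$ in $H^1$,
\be
\kappa_E=\min\Big\{\int h^2{\cal E}(\psi)\;:\;\psi\in H^1,\ \ip{\eta h}\psi=1\Big\}.
\label{kh}
\ee
Without the weight $h^2$ this minimum is $\kappa(1+o(1))$, by (\ref{etaind}) with
$\hat\eta=\eta h$. So $\kappa_E/\kappa$ lies between $\inf h^2$ and $\sup h^2$ up
to $o(1)$. By (\ref{kE}) and $D>0$, $W$ is bounded, and therefore $A=0$.

Now let the area be infinite and let $h\to h_i$ in $L_i$. The integral of
${\cal E}(u_z)$ over a compact set is $o(\kappa)$. Hence $\sum_ip_i\to1$, and the
trial function $u_z/\ip{\eta h}{u_z}$ gives
$\kappa_E\le\kappa\,(\sum_ip_ih_i^2+o(1))$.

For the lower bound let $\psi$ be the minimiser of (\ref{kh}), and put
$y=\psi-u_z$. Since $\|\n\psi\|^2=O(\kappa)$, the Poincar\'e inequality gives
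$y\to0$ in $L^2$ on compact sets. For small $\epsilon>0$ choose a smooth $\sigma$
with $0\le\sigma\le h^2$, equal to $h_i^2-\epsilon$ on $L_i$ outside a compact
set. By convexity,
\begin{align}
\kappa_E&\ge\int\sigma\,{\cal E}(u_z)+2\int\sigma\,(\n u_z\cdot\n y+zu_zy)\nonumber\\
&=\int\sigma\,{\cal E}(u_z)+2\kappa\ip\eta{\sigma y}-2\int y\,\n\sigma\cdot\n u_z.
\end{align}
The last two terms are $o(\kappa)$, because $\n\sigma$ has compact support and
$\n u_z=O(\kappa)$ locally. The first is
$\kappa\,(\sum_ip_ih_i^2-\epsilon+o(1))$. As $\epsilon$ is arbitrary,
$\kappa_E/\kappa=\sum_ip_ih_i^2+o(1)$. Undoing the normalisation of $h$ gives
(\ref{Wdil}).

\section{Schwarzschild Background}

We choose $\eta$ independent of $t$ and write $\beta=8\pi M$. The trial function
$e^{-m(r-2M)}$ gives $\kappa\le\beta m(1+o(1))$. Conversely, for any $r_0>2M$,
\be
\kappa\ge\beta\int_{r_0}^\infty\big(f(r_0)\,u_z'^2+m^2u_z^2\big)dr
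\ge\beta m\sqrt{f(r_0)}\;u_z(r_0)^2.
\ee
Letting $z\to0$ and then $r_0\to\infty$ proves $\ell=(\beta m)^{-1}(1+o(1))$.

In what follows $2M=1$ and $\nu=1/r$. The tortoise coordinate is $r_*$, and
$U=fE=\nu^3(1-\nu)$, so that $U\,dr_*=\nu\,|d\nu|$. The operators $\Gamma$ and
$\K$ split into Fourier modes with frequencies $\omega_n=n/2$. We write
$\K=\K_{\rm st}\oplus\K_{\rm ns}$ for the parts with $n=0$ and $n\neq0$.

\subsection{Eigenvalues}

For static functions, $\|\n v\|^2=\beta\int_0^1\nu^2(1-\nu)v_\nu^2\,d\nu$ and
$\int Ev^2=\beta\int_0^1\nu v^2\,d\nu$. The eigenvalue equation is
\be
-\nu(1-\nu)v_{\nu\nu}-(2-3\nu)v_\nu=\lambda v.
\ee
It has a Jacobi polynomial solution of each degree $k$, with $\lambda=k(k+2)$.
These solutions are smooth and bounded on $L$ and have finite energy. They are
admissible in (\ref{Kvar}), since a cut-off at radius $r_0$ changes the energy by
$O(1/r_0)$. They are also complete in $L^2(\nu\,d\nu)$. So $\K_{\rm st}$ has the
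simple eigenvalues $1/k(k+2)$, $k\ge1$, the largest being $1/3$.

For $n\ne0$ it suffices to consider radial functions compactly supported in
$r>1$. Put $a=\frac12-2\nu(1-\nu)$. Expanding $\int f(v'-av/f)^2dr\ge0$, where the
prime is $d/dr$, gives
\be
\int\Big(fv'^2+\frac{n^2v^2}{4f}\Big)dr\ge
\int\Big(\frac1{4f}-a'-\frac{a^2}f\Big)v^2dr.
\ee
A direct computation shows that
\be
\frac1{4f}-a'-\frac{a^2}f=2\nu-6\nu^2+8\nu^3
=\frac72\nu^3+2\nu\Big(1-\frac32\nu\Big)^2\ge\frac72E.
\ee
Hence $\|\K_{\rm ns}\|\le2/7$, and $\lambda_1=3$.

\subsection{Finite Part}

On the modes $n\ne0$, equation (\ref{var}) shows that $\Gamma$ is the Green
function of $-\partial_{r_*}^2+\omega_n^2$, namely
$e^{-|\omega_n||r_*-r_*'|}/2|\omega_n|$. For two points at equal $r$ and angular
separation $\theta$ these modes add up to
\be
\frac1{2\pi}\sum_{n\ge1}\frac{\cos n\theta}n
=-\frac1{2\pi}\ln\Big|2\sin\frac\theta2\Big|.
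\ee
The distance of the points is $2\sqrt f\,|\theta|$ to leading order. By
(\ref{ren}) the non-static part of $\Gamma^{\ren}$ is therefore
$\frac1{2\pi}\ln(\tilde\mu e^\gamma\sqrt f)$. Its integral against $E$ is
\be
\ln\tilde\mu+\gamma+\int_0^1\nu\ln(1-\nu)\,d\nu=\ln\tilde\mu+\gamma-\tfrac34.
\ee
The static part of $\Gamma$ is a positive kernel, continuous for $r>1$, so it
contributes $\tr\K_{\rm st}$ to $c$. In (\ref{AK}) this converts
${\det}_2(1+\lambda\K_{\rm st})$ into $\prod_{k\ge1}[1+\lambda/k(k+2)]$. Using the
product formula for the sine and restoring $M$, we obtain
\be
A[\lambda E]=\frac{4\sin\pi s}s\,\big(2M\tilde\mu\,e^{\gamma-3/4}\big)^\lambda\,
{\det}_2(1+\lambda\K_{\rm ns}),\qquad s=\sqrt{1-\lambda}.
\ee
At $\lambda=1$ the first factor is $4\pi$. Multiplying by $\ell$ gives
(\ref{WSRG}) with $\delta=-\frac12\ln{\det}_2(1+\K_{\rm ns})$.

Since $0<t-\ln(1+t)<t^2/2$ for $t>0$, we have
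$0<\delta<\frac14\tr\K_{\rm ns}^2$. By Young's inequality the mode $n$
contributes to this trace
\be
\iint U(r_*)U(r_*')\,\frac{e^{-2|\omega_n||r_*-r_*'|}}{4\omega_n^2}\,dr_*dr_*'
\le\frac1{4|\omega_n|^3}\int U^2dr_*=\frac1{15|n|^3},
\ee
where $\int U^2dr_*=\int_0^1\nu^4(1-\nu)d\nu=1/30$. Summing over $n\neq0$ gives
$\delta<\zeta(3)/30$. This completes the proof of Theorem \ref{T5}.

\subsection{Boulware State}

For non-periodic $t$ put $g_{\omega,z}=(-\partial_{r_*}^2+\omega^2+zf)^{-1}$ and
$F(\omega,z)=\ln\det(1+U^{1/2}g_{\omega,z}U^{1/2})\ge0$. The action per unit time
differs from its value at $z=1$ by
\be
\frac1{4\pi}\int_{-\infty}^\infty\big[F(\omega,z)-F(\omega,1)\big]\,d\omega.
\label{Boul}
\ee
The integrand increases as $z\to0$, so it suffices to bound it at $z=0$.

For $|\omega|\ge1$ we use $f\le1$, and the inequality
$\ln\det(1+B)-\ln\det(1+B')\le\tr(B-B')$ for $B\ge B'\ge0$. The integrand is then
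at most $\frac12\big(|\omega|^{-1}-(\omega^2+1)^{-1/2}\big)\int U\,dr_*$.

For $|\omega|\le1$ we split $g_{\omega,0}$ into the rank-one kernel
$e^{-|\omega|(|r_*|+|r_*'|)}/2|\omega|$ and the Green function with a Dirichlet
condition at $r_*=0$. The diagonal of the latter is at most $|r_*|$, so
\be
F(\omega,0)\le\int U|r_*|\,dr_*+\ln\Big(1+\frac1{2|\omega|}\int U\,dr_*\Big).
\ee
Both bounds are integrable in $\omega$. Hence (\ref{Boul}) has a finite limit as
$z\to0$.

\end{appendix}

\end{document}
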